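\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}\def\cE{\mathcal{E}}\def\cL{\mathcal{L}}\def\sS{\mathsf{S}}
\def\bk{\mathbf{k}}\def\hbv{\hat{\mathbf{v}}}
\def\eps{\varepsilon}\def\om{\omega}
\def\emin{e_{min}}\def\emax{e_{max}}
\def\Re{\operatorname{Re}}\def\Tr{\operatorname{Tr}}
\def\artanh{\operatorname{artanh}}
\allowdisplaybreaks

\begin{document}
\title{Oscillation of the phase boundary in the BCS model with imaginary magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the local minimum points of the phase boundary in the BCS model with imaginary magnetic field and non-vanishing free dispersion relation. Let $r=\emin/\emax$ be the ratio of the smallest to the largest magnitude of the dispersion relation. Kashima proved that at weak coupling there is always just one such point if and only if $r>\sqrt{17-12\sqrt2}$. We prove that at weak coupling the maximal number is exactly $N(r)=\lfloor\pi/(4\arctan\sqrt r)\rfloor$, and that the highest order of a temperature-driven phase transition is $4N(r)-2$. On the whole range of couplings for which Kashima defined the boundary, the maximal number differs from $N(r)$ by at most an absolute constant. If the coupling is unrestricted, the number is at most one for $r\ge1/2$ and is unbounded for every $r<1/2$.
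\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Introductory remarks}

The reduced BCS model with imaginary magnetic field was analyzed by Kashima in \cite{K1}, \cite{K2}, \cite{K3}. The last of these papers treats dispersion relations whose magnitude ranges between $\emin>0$ and $\emax$. It shows that the superconducting region in the plane of the inverse temperature $\beta$ and the real time $t$ consists of periodic copies of one region, whose lower boundary is the graph of a function $\tau(\beta)$. Its main result on this boundary, \cite[Theorem 2.19]{K3}, says that $\tau$ has a unique local minimum point for all such dispersion relations and all sufficiently weak couplings if and only if $\emin/\emax>\sqrt{17-12\sqrt2}$.

Two later papers continue this study at weak coupling. By \cite{K4}, a temperature-driven phase transition of some order in $\{6,10,14,\dots\}$ can occur if and only if $\emin/\emax\le\sqrt{17-12\sqrt2}$. By \cite{K5}, the region is always convex if and only if $\emin/\emax>\sqrt{9-4\sqrt5}$. We know of no earlier result on how many oscillations are possible below the threshold, or on the threshold for couplings which are not weak. We address both questions. It turns out that $\sqrt{17-12\sqrt2}=\tan^2(\pi/8)$ is the second term of the sequence of thresholds $\tan^2(\pi/4n)$.

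The weak coupling limit leads us to count the positive critical points of $\int\om(\om^2+e^2)^{-1}d\mu(e)$. In the variable $\log\om$ this function is a mixture of hyperbolic secants; the analogous question for Gaussian mixtures is studied in \cite{KK}. The function maps the right half-plane into itself, and we compare it with a rational function having the same critical points. The comparison is Nehari's extension of the Schwarz lemma \cite{N}, proved by the method of Ahlfors \cite{A}; see \cite{KR} for a modern account. The construction of the rational function from an equilibrium of charges follows Semmler and Wegert \cite{SW}. To these tools we add a sharp bound on the spread of the charges, and a version of the comparison which tolerates the errors caused by a finite coupling. The rescaling of $\beta$ at weak coupling and the use of dispersion relations with flat pieces come from \cite{K3}.

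Section \ref{sec_gap} rewrites the gap equation. Sections \ref{sec_weak}, \ref{sec_any} and \ref{sec_range} prove the three theorems stated below, in this order. Appendix \ref{app} supplies the dispersion relations for our examples.

\subsection{The main results}

We follow the setting of \cite{K3}. Fix $d,b\in\N$, a basis $(\hbv_j)_{j=1}^d$ of $\R^d$ and $0<\emin\le\emax$. The class $\cE=\cE(\emin,\emax)$ consists of the smooth maps $E$ from $\R^d$ to the hermitian $b\times b$ matrices such that $E(\bk+2\pi\hbv_j)=E(\bk)=\overline{E(-\bk)}$, and the moduli of the eigenvalues have minimum $\emin$ and maximum $\emax$ over all $\bk$. With $\Gamma^*_\infty=\{\sum_j\hat k_j\hbv_j\mid\hat k_j\in[0,2\pi]\}$, define a probability measure $\mu_E$ on $[\emin,\emax]$ by
$$\int f\,d\mu_E=\frac1{b|\Gamma_\infty^*|}\int_{\Gamma^*_\infty}d\bk\,\Tr f(|E(\bk)|).$$
For a coupling constant $U<0$ the gap equation is $g_E(\beta,t,\Delta)=0$, where
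$$g_E(\beta,t,\Delta):=-\frac2{|U|}+b\int\frac{\sinh(\beta\sqrt{e^2+\Delta^2})\,d\mu_E(e)}{(\cos(t/2)+\cosh(\beta\sqrt{e^2+\Delta^2}))\sqrt{e^2+\Delta^2}}.$$
Set
$$\kappa:=\frac{b|U|}2\int\frac{d\mu_E(e)}e.$$
The function $g_E(\beta,\cdot,0)$ is strictly increasing on $[0,2\pi]$. As $\beta\to\infty$, its value at $0$ increases and its value at $2\pi$ decreases to $2(\kappa-1)/|U|$. Hence it has a zero $\tau(\beta)\in(0,2\pi)$ exactly for $\beta$ in an interval $(0,\beta_c)$, with $\beta_c\in(0,\infty]$. The analysis in \cite[Section 2]{K3} assumes $|U|<2\emin/b$, which implies $\kappa<1$.

Up to a term analytic in $\beta$, the extended free energy density of \cite{K3} is
\begin{equation}\label{eq_F}
F_E(\beta,t)=\frac{\Delta^2}{|U|}-\frac b\beta\int\log\Big(\cos\frac t2+\cosh(\beta\sqrt{e^2+\Delta^2})\Big)d\mu_E(e),
\end{equation}
where $\Delta$ is the non-negative solution of the gap equation if there is one, and $\Delta=0$ otherwise. We say that a temperature-driven phase transition of order $q$ occurs at $(\beta_0,t_0)$ if $g_E(\cdot,t_0,0)$ changes sign at $\beta_0$, and $q$ is the lowest order at which the two one-sided derivatives of $F_E(\cdot,t_0)$ at $\beta_0$ differ.

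Let $M(U)$ be the supremum over $E\in\cE$ of the number of local minimum points of $\tau$. Set
$$r:=\frac{\emin}{\emax},\quad r_n:=\tan^2\frac\pi{4n},\quad N(r):=\max\{n\in\N\mid r\le r_n\}=\Big\lfloor\frac\pi{4\arctan\sqrt r}\Big\rfloor.$$

\begin{theorem}\label{thm_weak}
There exists $U_0\in(0,2\emin/b)$ such that (i) and (ii) hold for any $U\in[-U_0,0)$.
\begin{enumerate}[(i)]
\item $M(U)=N(r)$. More precisely, for every $E\in\cE$ the derivative $\tau'$ has at most $2N(r)-1$ zeros counted with multiplicity, and for every $n\le N(r)$ there is $E\in\cE$ for which $\tau$ has exactly $n$ local minimum points.
\item The orders of the temperature-driven phase transitions which occur for some $E\in\cE$ are exactly $2,6,\dots,4N(r)-2$.
\end{enumerate}
Moreover, for $n\ge2$ the following holds.
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item There is a single $E\in\cE$ for which $\tau$ has at least $n$ local minimum points for all sufficiently small $|U|$ if and only if $r<r_n$.
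\end{enumerate}
\end{theorem}

Since $r_2=3-2\sqrt2=\sqrt{17-12\sqrt2}$, the theorem contains \cite[Theorem 2.19]{K3} and the existence criterion of \cite{K4}. Without any restriction on $U$ the answer is different.

\begin{theorem}\label{thm_any}
\begin{enumerate}[(i)]
\item Let $r\ge1/2$, $E\in\cE$ and $U<0$. If $\kappa<1$, then $\tau$ has exactly one stationary point, and $\tau''>0$ there. If $\kappa\ge1$, then $\tau$ has no stationary point.
\item Let $r<1/2$. For any $n\in\N$ there are $E\in\cE$ and $U<0$ with $\kappa<1$ such that $\tau$ has at least $n$ local minimum points.
\end{enumerate}
\end{theorem}

In the whole range of couplings considered in \cite{K3}, however, the weak coupling formula holds up to a bounded error.

\begin{theorem}\label{thm_range}
There is an absolute constant $C$ such that for all $d$, $b$, $(\hbv_j)_{j=1}^d$, $\emin\le\emax$ and all $U\in(-2\emin/b,0)$,
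$$N(r)-1\le M(U)\le N(r)+C.$$
If $r\ge1/4$, then $M(U)=1$ for all these $U$.
\end{theorem}

\begin{remark}
One cannot take $C=0$; see Remark \ref{rem_shift}. We have not determined the best value of $C$, nor the exact value of $M(U)$ at intermediate couplings.
\end{remark}

\begin{remark}
Like \cite[Theorem 2.19]{K3}, our theorems concern the gap equation and the function \eqref{eq_F}. In \cite[Theorem 1.3]{K3} that function is identified with the infinite-volume free energy density when $|U|$ is below a constant depending on $E$. This identification applies in particular to the examples in Theorem \ref{thm_weak} (iii). The case $n=2$, $r=r_2$ of (iii) shows that $E$ must depend on $U$ in \cite[Proposition 2.13]{K3}.
\end{remark}

\section{Reformulation of the gap equation}\label{sec_gap}

Let $\mu$ be any probability measure on $[\emin,\emax]$, and define $\kappa$, $\beta_c$, $\tau$ with $\mu$ in place of $\mu_E$. Multiplying all energies and $U$ by the same positive constant only rescales $\beta$, and we use this freedom to normalize $\emin$. Set $\eps:=b|U|$. For $\phi\in(0,\pi)$ and $z>0$ set $\gamma:=\cos\phi$ and
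\begin{gather}
P(z):=\frac{\sinh z}{\cosh z-\gamma}=\Re\coth\frac{z+i\phi}2=\sum_{j\in\Z}\frac{2z}{z^2+(\phi+2\pi j)^2},\label{eq_P}\\
p(z):=P'(z)=\frac{1-\gamma\cosh z}{(\cosh z-\gamma)^2},\qquad G(\beta,\phi):=\frac\eps2\int P(\beta e)\frac{d\mu(e)}e.\notag
\end{gather}
Then $g_E(\beta,2\pi-2\phi,0)=2(G(\beta,\phi)-1)/|U|$. So $\varphi:=\pi-\tau/2$ is determined by $G(\beta,\varphi(\beta))=1$, and local minimum points of $\tau$ are local maximum points of $\varphi$.

Since $\partial_\phi G<0$, the function $\varphi$ is real analytic. Near any $\beta_0$ the functions $\varphi-\varphi(\beta_0)$ and $G(\cdot,\varphi(\beta_0))-1$ have the same sign and vanish to the same order. We have $\partial_\beta G=\frac\eps2\int p(\beta e)d\mu$. If $\phi\ge\pi/2$, then $p>0$. If $\phi<\pi/2$, then $p$ changes sign only at $z_0:=\cosh^{-1}(1/\gamma)\in[\phi,\phi/\gamma]$, where $P$ attains its maximum $1/\sin\phi$. Thus at a stationary point $\beta$, with $\phi=\varphi(\beta)$,
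\begin{equation}\label{eq_stat}
\phi<\pi/2,\qquad\beta\emin\le z_0\le\beta\emax,\qquad\sin\phi\le\kappa.
\end{equation}

It is convenient to use the variable $\om=\phi/\beta$. For a finite measure $\nu$ of mass $|\nu|$, with $\theta_j:=\phi/(\phi+2\pi j)$, set
$$f_\nu(\om):=\int\frac{\om\,d\nu(e)}{\om^2+e^2},\quad H^1_\nu(\om,\phi):=\sum_{j\ne0}\int\frac{\theta_j^2\om\,d\nu(e)}{\om^2+\theta_j^2e^2},\quad H_\nu:=f_\nu+H_\nu^1.$$
By \eqref{eq_P}, $\phi\,G(\phi/\om,\phi)=\eps H_\mu(\om,\phi)$. For $0<\phi\le\pi/2$,
\begin{equation}\label{eq_theta}
\sum_{j\ne0}\theta_j^2=\frac{\phi^2}{4\sin^2(\phi/2)}-1\le\frac{\phi^2}8.
\end{equation}
For complex $\phi$ and $\om\ne0$ with $|\phi|\le1$ and $|\om|\ge\emax|\phi|$ we have $|\theta_j|\le|\phi|/(5|j|)$. So $H^1_\mu$ is holomorphic there and even in $\phi$, and
\begin{equation}\label{eq_H1}
|H^1_\mu(\om,\phi)|\le\frac{|\phi|^2}{|\om|},\qquad H_\mu^1(\om,\phi)=\frac{\phi^2}{12\om}+O(\phi^4)\quad(\phi\to0).
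\end{equation}

\begin{lemma}\label{lem_ray}
Assume that $\kappa<1$.
\begin{enumerate}[(i)]
\item For each $\om>0$ the equation $\phi=\eps H_\mu(\om,\phi)$ has a unique solution $\phi=\Psi(\om)$ in $(0,\pi/2)$, and $\phi\frac{d}{d\phi}G(\phi/\om,\phi)\le\kappa-1$ there. The map $\om\mapsto\Psi(\om)/\om$ is a decreasing analytic diffeomorphism of $(0,\infty)$ onto $(0,\beta_c)$, and $\Psi(\om)=\varphi(\Psi(\om)/\om)$.
\item For $\om>0$ and $0<\phi\le\pi/2$ we have $\eps H_\mu^1(\om,\phi)\le\kappa\phi$. Hence $\eps f_\mu\le\Psi\le\eps f_\mu/(1-\kappa)$.
\item The zeros of $\Psi'$ lie in $[\sqrt{1-\kappa^2}\,\emin,\emax]$. Their number $Z$, counted with multiplicity, is odd. The function $\tau$ has at least one and at most $(Z+1)/2$ local minimum points.
\item If $\Psi$ takes some value at $2n$ distinct points, then $\tau$ has at least $n$ local minimum points. If moreover $\mu$ has finite support, the same conclusion holds for some $E\in\cE$ with the same $U$ and with $\kappa<1$.
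\end{enumerate}
\end{lemma}

\begin{proof}
With $\zeta=(z+i\phi)/2$, the functions
$$(z\partial_z+\phi\partial_\phi+1)P=\Re(\zeta\coth\zeta)',\qquad P-\frac{2z}{z^2+\phi^2}=\Re(\coth\zeta-\zeta^{-1})$$
extend to bounded harmonic functions on the half-strip $z>0$, $|\phi|<\pi/2$. They vanish for $z=0$. For $\phi=\pm\pi/2$ they are at most $\tanh z$; the first one equals $\tanh z-(\frac\pi2\sinh z-z)/\cosh^2z$. So both are at most $1$ on the half-strip.

The second bound gives (ii), once (i) is known. The first gives $(\beta\partial_\beta+\phi\partial_\phi)G\le\kappa-G$. Along a ray $\phi=\om\beta$, the function $G$ tends to $\infty$ at the origin and is less than $\kappa$ at $\phi=\pi/2$. So the ray meets $\{G=1\}$ exactly once, and transversally. Also $\varphi<\pi/2$, and differentiation of $G(\beta,\om\beta)=1$ gives $d\beta/d\om<0$. This proves (i).

Claim (iii) follows from \eqref{eq_stat}, because $\Psi$ is positive, analytic and, by (ii), tends to $0$ at $0$ and at $\infty$.

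For (iv), each solution of $\Psi=\phi$ is either a local maximum point or an end point of a component of $\{\Psi>\phi\}$, and each such component contains a local maximum point. Thus there are at least $n$ local maximum points. They are strict by analyticity. By Lemma \ref{lem_app} we can let $\mu_E\to\mu$ weakly. The corresponding functions $\varphi$ converge pointwise, so strict local maxima persist.
\end{proof}

\section{Analysis at weak coupling}\label{sec_weak}

\subsection{The limiting problem}

We first bound the number of positive zeros of $f_\mu'$. Let $\HH:=\{\Re\om>0\}$. For a positive measure $\nu\neq0$ with compact support in $(0,\infty)$, the function $f_\nu$ maps $\HH$ into $\HH$. We put
$$\Phi_\nu(y):=-if_\nu(iy)=\int\frac{y\,d\nu(e)}{e^2-y^2}.$$
The extremal function will be
$$f_*(\om):=\frac{(1+\om)^{2n}-(1-\om)^{2n}}{(1+\om)^{2n}+(1-\om)^{2n}}.$$
Since $f_*(iy)=i\tan(2n\arctan y)$, we have $f_*=f_{\nu_*}$, where
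$$\nu_*:=\sum_{k=1}^n\frac{1+\xi_k^{*2}}n\,\delta_{\xi_k^*},\qquad\xi_k^*:=\tan\frac{(2k-1)\pi}{4n}.$$
Note that $\xi_1^*=1/\xi_n^*=\sqrt{r_n}$ and $|\nu_*|=2n$. With $Q(\om):=\prod_k(\om^2+\xi_k^{*2})$, which satisfies $Q(0)=1$,
\begin{equation}\label{eq_fstar}
1-f_*=\frac{(1-\om)^{2n}}Q,\qquad f_*'=\frac{2n(1-\om^2)^{2n-1}}{Q^2}.
\end{equation}

\begin{lemma}\label{lem_charges}
Let $m=2n-1$ and $\om_1,\dots,\om_m>0$. There are $0<\xi_1<\dots<\xi_n$ and $c_k>0$ such that the measure $\nu_F=\sum_kc_k\delta_{\xi_k}$ and the function $F=f_{\nu_F}$ satisfy
$$F'(\om)=\frac{\prod_j(\om_j^2-\om^2)}{\prod_k(\om^2+\xi_k^2)^2}.$$
Moreover $\xi_1/\xi_n\le r_n$. If $n\ge2$ and equality holds, then $\nu_F$ is a multiple of a dilate of $\nu_*$.
\end{lemma}

\begin{proof}
Put $u_j=\log\om_j$. On $\{v_1<\dots<v_n\}$ consider
$$\sum_{k,j}\log\cosh(v_k-u_j)-2\sum_{k<l}\log\sinh(v_l-v_k).$$
This function diverges at collisions and is at least $\sum_k|v_k|$ minus a constant. So it has a minimum point, at which
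\begin{equation}\label{eq_bethe}
T_k:=\frac1m\sum_j\tanh(v_k-u_j)=\frac2m\sum_{l\ne k}\coth(v_k-v_l)\qquad(k=1,\dots,n).
\end{equation}
With $\xi_k=\exp v_k$, these equations are equivalent to the vanishing of all residues of $\prod_j(y^2+\om_j^2)/\prod_k(y^2-\xi_k^2)^2$. This even function is therefore $\sum_k\frac{c_k}2((y-\xi_k)^{-2}+(y+\xi_k)^{-2})$ with $c_k>0$, which is $\Phi_{\nu_F}'(y)=F'(iy)$. By \eqref{eq_fstar}, the numbers $v_k^*=\log\xi_k^*$ solve \eqref{eq_bethe} for $u_j=0$, with $T_k^*=\tanh v_k^*$.

We claim that $d_k:=v_k-v_k^*$ is non-decreasing in $k$. Otherwise choose $p<q$ for which $d_p-d_q>0$ is maximal. Then $d_l\le d_p$ for $l\le q$, and $d_l\ge d_q$ for $l\ge p$. Also $g:=v_q-v_p<g^*:=v_q^*-v_p^*$. The function $\psi(T):=\tanh(g+\artanh T)$ is strictly concave on $(-1,1)$, with derivative in $[\exp(-2g),\exp(2g)]$. Jensen's inequality gives $T_q\le\psi(T_p)$, while $T_q^*>\psi(T_p^*)$. Thus for some $\lambda\in[\exp(-2g),\exp(2g)]$,
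\begin{equation}\label{eq_mp}
T_q-T_q^*<\lambda(T_p-T_p^*).
\end{equation}

By \eqref{eq_bethe}, $\frac m2(T_q-T_q^*)=\sum_{l\ne q}A_l$ and $\frac m2(T_p-T_p^*)=\sum_{l\ne p}B_l$, where
$$A_l:=\coth(v_q-v_l)-\coth(v_q^*-v_l^*),\quad B_l:=\coth(v_p-v_l)-\coth(v_p^*-v_l^*).$$
We have $A_l\ge0$ for $p\le l<q$, and $B_l\le0$ for $p<l\le q$. For $l>q$ put $s=v_l-v_q$, and for $l<p$ put $s=v_p-v_l$. Define $s^*$ in the same way from $v^*$, so that $s\ge s^*$. Let $I:=\coth s^*-\coth s\ge0$. Since $g^*>g$ and $\sinh(x+g)\ge\exp(g)\sinh x$,
$$\coth(s^*+g^*)-\coth(s+g)\le\int_{s^*}^s\frac{dx}{\sinh^2(x+g)}\le\exp(-2g)I.$$
For $l>q$ this means $A_l=I$ and $B_l\le\exp(-2g)I$. For $l<p$ it means $B_l=-I$ and $A_l\ge-\exp(-2g)I$. In both cases $A_l\ge\lambda B_l$. Summation contradicts \eqref{eq_mp}, and the claim follows.

The inequality $d_1\le d_n$ is $\xi_1/\xi_n\le r_n$. If equality holds and $n\ge2$, all $d_k$ are equal, and so $T_k=T_k^*$. Then Jensen's inequality above, with $(p,q)=(1,n)$, is an equality. Hence all $u_j$ are equal, and they equal $d_1$. The last statement follows from \eqref{eq_fstar}.
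\end{proof}

For a holomorphic $f$ with $\Re f>0$ set $\rho_f:=|f'|/\Re f$, and set $\rho_0:=1/\Re\om$. Away from the zeros of $f'$ we have $\nabla^2\log\rho_f=\rho_f^2$. We write $w_+=\max\{w,0\}$. By the boundary of $\HH$ we mean $i\R\cup\{\infty\}$.

\begin{lemma}\label{lem_metric}
Let $F$ be as in Lemma \ref{lem_charges} and $\Pi(\om):=\prod_j\frac{\om-\om_j}{\om+\om_j}$.
\begin{enumerate}[(i)]
\item On $\HH$ we have $\rho_{f_\nu}\le\rho_0$ and $\rho_F\ge|\Pi|\rho_0$. At the boundary, $\rho_F/\rho_0\to1$.
\item Let $f$ be holomorphic with $\Re f>0$ on an open set $D\subset\HH$, and let $f'/F'$ be holomorphic on $D$. Then $w:=\log(\rho_f/\rho_F)$ satisfies $\nabla^2w=\rho_F^2(\exp(2w)-1)$ where it is finite, and $w_+$ is continuous and subharmonic on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bound and the boundary limit in (i) can be read off from
$$\frac{\rho_{f_\nu}}{\rho_0}=\frac{|\sum_\pm\int(\om\pm ie)^{-2}d\nu|}{\sum_\pm\int|\om\pm ie|^{-2}d\nu}.$$
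The function $\log(|\Pi|\rho_0/\rho_F)$ is smooth, has Laplacian $\rho_0^2-\rho_F^2\ge0$ and tends to $0$ at the boundary. So it is non-positive. Claim (ii) follows from the equation for $\log\rho_f$.
\end{proof}

Let $\sS\Phi:=\Phi'''/\Phi'-\frac32(\Phi''/\Phi')^2$ be the Schwarzian derivative. If $y\in\R$ and $|y|$ is outside the support of $\nu$, Taylor expansion gives
\begin{equation}\label{eq_schw}
x\,\rho_{f_\nu}(x+iy)=1-\frac{x^2}3\sS\Phi_\nu(y)+O(x^4)\qquad(x\searrow0).
\end{equation}
We also use the following form of Sturm's comparison theorem.

\begin{lemma}\label{lem_sturm}
Let $\Phi$ and $X$ be smooth odd functions on $(-y_0,y_0)$ with positive derivatives and $\sS\Phi\ge\sS X$. Put $\eta=(\Phi')^{-1/2}$ and $\chi=(X')^{-1/2}$. On $[0,y_0)$ the function $W:=\eta\chi'-\eta'\chi$ is non-negative and non-decreasing, and $\Phi'/X'$ is non-decreasing.
\end{lemma}

\begin{proof}
We have $W(0)=0$, $W'=\frac12(\sS\Phi-\sS X)\eta\chi$ and $(\chi/\eta)'=W/\eta^2$.
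\end{proof}

\begin{proposition}\label{prop_limit}
Let $\mu$ be a probability measure on $[\emin,\emax]$. If $f_\mu'$ has at least $2n-1$ positive zeros counted with multiplicity, then $r\le r_n$. If in addition $n\ge2$ and $r=r_n$, then $\mu$ is a multiple of a dilate of $\nu_*$.
\end{proposition}

\begin{proof}
Take $2n-1$ of the zeros and the corresponding $F$. Lemma \ref{lem_metric} and the maximum principle give Nehari's inequality $\rho_{f_\mu}\le\rho_F$ on $\HH$. By \eqref{eq_schw}, $\sS\Phi_\mu\ge\sS\Phi_{\nu_F}$ for $|y|<\min\{\emin,\xi_1\}$. If $\emin>\xi_1$, Lemma \ref{lem_sturm} forces $\Phi_\mu'(y)\to\infty$ as $y\nearrow\xi_1$, which is false. Thus $\emin\le\xi_1$.

The substitution $\om\mapsto1/\om$ preserves the class of functions $f_\nu$ and inverts the support of $\nu$. So the same argument gives $\emax\ge\xi_n$. Hence $r\le\xi_1/\xi_n\le r_n$.

If $r=r_n$, then $\emin=\xi_1$ and $\xi_1/\xi_n=r_n$. Apply Lemma \ref{lem_sturm} with $\Phi=\Phi_\mu$ and $X=\Phi_{\nu_F}$. As $y\nearrow\xi_1$ we have $\chi=O(\xi_1-y)$, $\chi'=O(1)$ and $\eta=O(\chi)$. Also $|\eta'/\eta|=|\Phi_\mu''/2\Phi_\mu'|\le(\xi_1-y)^{-1}$. Thus $W\to0$, and so $W\equiv0$. Therefore $f_\mu$ is a multiple of $F$, and Lemma \ref{lem_charges} completes the proof.
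\end{proof}

\subsection{Proof of Theorem \ref{thm_weak}}

\begin{lemma}\label{lem_transfer}
Let $\eps_i\to0$ and let $\mu_i\to\mu$ weakly on $[\emin,\emax]$. For large $i$ the number $Z_i$ of Lemma \ref{lem_ray} (iii) is at most the number of positive zeros of $f_\mu'$ counted with multiplicity.
\end{lemma}

\begin{proof}
For large $i$ the zeros of $\Psi_i'$ lie in $J=[\emin/2,\emax]$. Take a small complex neighborhood of $J$ whose closure contains no non-real zero of $f_\mu'$. By \eqref{eq_H1} and Rouch\'e's theorem, for large $i$ the equation $\phi=\eps_iH_{\mu_i}(\om,\phi)$ has a unique solution $\phi$ in a fixed small disc about $0$. This solution extends $\Psi_i$ holomorphically to the neighborhood, and $\Psi_i/\eps_i\to f_\mu$ uniformly. Hurwitz's theorem gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_weak}]
\emph{The upper bound.} Suppose that $Z>2N(r)-1$ along a sequence with $U\to0$. Since $Z$ is odd, $Z\ge2N(r)+1$. Passing to a weakly convergent subsequence of the measures, we obtain $r\le r_{N(r)+1}$ from Lemma \ref{lem_transfer} and Proposition \ref{prop_limit}. This is a contradiction.

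\emph{The examples.} The case $r=1$ of (i) is now clear. Let $r<1$ and $n\le N(r)$, and normalize $\emin\emax=1$. Then all $\xi_k^*$ lie in $[\emin,\emax]$. With the measure $\sigma_{\mathbf e}$ of Appendix \ref{app}, consider
$$\nu=\sum_{k=1}^nw_k\delta_{e_k}+\eta\,\sigma_{\mathbf e},\qquad\mathbf e=(e_1,\dots,e_n).$$
Given $(\om_1,\dots,\om_{2n},\eps,\eta)$ near $(1,\dots,1,0,0)$, we require that
\begin{equation}\label{eq_interp}
\om\mapsto H_\nu(\om,\eps/|\nu|)-1\quad\text{vanishes at }\om_1,\dots,\om_{2n}\text{ with multiplicities}.
\end{equation}
Written with divided differences, these are $2n$ analytic equations for $(w_k,e_k)_{k=1}^n$. By \eqref{eq_fstar}, $\nu_*$ solves them at the base point. A first variation of $f_\nu$ at $\nu_*$ has the form $\om S(\om^2)/Q^2$ with a polynomial $S$ of degree at most $2n-1$. It cannot vanish to order $2n$ at $\om=1$ unless the variation of $(w_k,e_k)$ is zero. So the implicit function theorem yields an analytic family of solutions, even in $\eps$. By \eqref{eq_fstar} and Rouch\'e's theorem, the multiplicities in \eqref{eq_interp} are exact.

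We compute the derivative in $\eps^2$, denoted by a dot, at the base point. By \eqref{eq_H1}, $\om\dot f_\nu+1/(24n)$ vanishes to order $2n$ at $\om=1$. It has the form $S(\om^2)/Q^2$ with $\deg S\le2n$ and $S(0)=1/(24n)$. Hence
$$\om\dot f_\nu+\frac1{24n}=\frac{(1-\om^2)^{2n}}{24nQ^2}=\frac{(1-\om^2)f_*'}{48n^2}.$$
Comparison of the double poles gives $\xi_k^*\dot e_k=(1+\xi_k^{*2})/(48n^2)$. For $\eps=\eta=0$ and $\om_1=\dots=\om_{2n}=s$ the solution has $e_k=s\xi_k^*$. So for $\eta=0$ and $\om_1=\dots=\om_{2n}=1-\eps^2/(24n^2)$,
\begin{equation}\label{eq_shift}
\frac{e_k}{\xi_k^*}=1+\frac{\eps^2}{48n^2}\Big(\frac1{\xi_k^{*2}}-1\Big)+O(\eps^4).
\end{equation}
If $n\ge2$, then $e_1$ moves up and $e_n$ moves down. If $n=1$, then $\xi_1^*=1$ is an interior point. Thus for every small $\eps>0$ all $e_k$ lie in $(\emin,\emax)$, even when $r=r_n$.

Fix such an $\eps$. The last property persists if we move the $\om_i$ slightly and take $\eta>0$ small; we keep these changes smaller than $\eps$. By Lemma \ref{lem_app}, $\nu/|\nu|=\mu_E$ for some $E\in\cE$. For $b|U|=\eps$, condition \eqref{eq_interp} and Lemma \ref{lem_ray} (i) show that $\Psi-\eps/|\nu|$ vanishes at the $\om_i$ with exactly the prescribed multiplicities.

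Choose the $\om_i$ distinct. Then $\tau$ has at least $n$ local minimum points by Lemma \ref{lem_ray} (iv). As $\eps\to0$ we have $\mu_E\to\nu_*/2n$. So by Lemma \ref{lem_transfer} and \eqref{eq_fstar}, $\tau$ has at most $n$ of them for small $\eps$. This proves (i).

\emph{Proof of (ii).} Let $g_E(\cdot,t_0,0)$ have a zero of odd order $k$ at $\beta_0$. Denote the right-hand side of \eqref{eq_F} at $t=t_0$ by $\hat F(\beta,\zeta)$, where $\zeta=\Delta^2$. It is analytic near $(\beta_0,0)$ and $\partial_\zeta\hat F=-g_E/2$. By the series in \eqref{eq_P}, $\partial_\zeta^2\hat F>0$. So the equation $\partial_\zeta\hat F=0$ has an analytic solution $\zeta(\beta)$, which vanishes to order $k$ at $\beta_0$, and $\Delta^2=\max\{\zeta(\beta),0\}$. The difference $\hat F(\beta,\zeta(\beta))-\hat F(\beta,0)$ vanishes to order exactly $2k$. Thus the transition has order $2k$.

By symmetry and periodicity we may assume $t_0\in[0,2\pi]$. Either $(\beta_0,t_0)=(\beta_c,2\pi)$ and $k=1$, or $t_0=\tau(\beta_0)$ and $\tau'$ vanishes to order $k-1$ at $\beta_0$. So (i) and the oddness of $k$ give $k\le2N(r)-1$. The value $k=1$ occurs at $(\beta_c,2\pi)$. For $2\le n\le N(r)$ the value $k=2n-1$ is obtained by taking $\om_1=\dots=\om_{2n-1}\ne\om_{2n}$ above.

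\emph{Proof of (iii).} If $r<r_n$, solve \eqref{eq_interp} with $\eps=0$, distinct $\om_i$ and small $\eta>0$. We obtain $E\in\cE$ such that $f_{\mu_E}$ takes one value at $2n$ points. As in Lemma \ref{lem_ray} (iv), it has at least $n$ strict local maximum points. By Lemma \ref{lem_ray} (ii), so does $\Psi$ for all small $|U|$.

Conversely, suppose that such an $E$ exists. Lemma \ref{lem_transfer} and Proposition \ref{prop_limit} give $r\le r_n$. If $r=r_n$, then $\mu_E$ is a multiple of a dilate of $\nu_*$. The ordered eigenvalues of $|E(\bk)|$ are continuous and take values in the finite support of $\mu_E$, so they are constant. Hence all weights of $\mu_E$ are rational. But the ratio of the first weight of $\nu_*$ to the last is
$$r_n=\frac{1-\cos(\pi/2n)}{1+\cos(\pi/2n)}.$$
This is irrational, because $2\cos(\pi/2n)$ is an algebraic integer in $(1,2)$.
\end{proof}

\begin{remark}\label{rem_shift}
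Let $n\ge2$. By \eqref{eq_shift}, for small $\eps>0$, $\eta=0$ and suitable distinct $\om_i$ the atoms satisfy $e_1/e_n>r_n$. Lemma \ref{lem_ray} (iv) then gives $M(U)\ge N(r)+1$ for some $r$ slightly larger than $r_n$ and some $U\in(-2\emin/b,0)$.
\end{remark}

\section{Analysis at arbitrary coupling}\label{sec_any}

In this section $\phi\in(0,\pi/2)$ and $R:=1/r$. Put $a:=\tan(\phi/2)<1$ and $y=y(z):=a^{-1}\tanh(z/2)\in(0,1/a)$. Then $y$ is increasing, $y/z$ is strictly decreasing, and $y(z_0)=1$. Direct calculation gives
\begin{gather}
P=\frac1{\sin\phi}\cdot\frac{2y}{1+y^2},\qquad p=\frac{(1-y^2)(1-a^2y^2)}{(1-\gamma)(1+y^2)^2},\label{eq_y}\\
-\frac{p'}p=\frac{2k(y)}{\sin\phi},\qquad k(y):=\frac{2y}{1+y^2}+\frac{\gamma y}{1-y^2}.\notag
\end{gather}

\begin{lemma}\label{lem_level}
If $G=1$ and $\partial_\beta G=0$ at $(\beta,\phi)$, and $\eps\le2\emin$, then $y(\beta\emin)\ge\sin\phi$.
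\end{lemma}

\begin{proof}
Write $y=y(\beta e)$. We have $\int\frac{1-y^2}{1+y^2}V(y)d\mu=0$ with the positive decreasing function $V(y)=(1-a^2y^2)/(1+y^2)$. Since $(1-y^2)(V(y)-V(1))\ge0$, it follows that $\int\frac2{1+y^2}d\mu\le1$. Therefore
$$\sin\phi=\frac\eps2\int\frac2{1+y^2}\,\frac ye\,d\mu\le\frac{\eps}{2\emin}\,y(\beta\emin).\qedhere$$
\end{proof}

\begin{proposition}\label{prop_unique}
Assume that $\partial_\beta G=0$ and $\partial_\beta^2G\ge0$ at $(\beta,\phi)$. Then
$$R>2,\qquad R>\frac{\sqrt2+\sqrt\gamma}{\sqrt2-\sqrt\gamma}.$$
If moreover $G(\beta,\phi)=1$ and $\eps\le2\emin$, then $R>4$.
\end{proposition}

\begin{proof}
We claim that there are $z_1<z_0<z_2$ in $[\beta\emin,\beta\emax]$ such that, with $y_i=y(z_i)$,
\begin{equation}\label{eq_pair}
z_1k(y_1)\le z_2k(y_2).
\end{equation}
The function $-zp'/p$ tends to $+\infty$ as $z\nearrow z_0$ and to $-\infty$ as $z\searrow z_0$. If the claim fails, some number $\lambda$ lies strictly between its values on $[\beta\emin,z_0)$ and its values on $(z_0,\beta\emax]$. Since also $p'(z_0)<0$, we get $zp'+\lambda p<0$ on $[\beta\emin,\beta\emax]$. Integration with respect to $\mu$ gives $\partial_\beta^2G<0$, a contradiction. By \eqref{eq_pair}, $0<k(y_1)\le Rk(y_2)$.

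Since $y_2^2<a^{-2}=(1+\gamma)/(1-\gamma)$, we have $k(y_2)<y_2/(1+y_2^2)<1/2$. Suppose that $R\le2$. Then $z_0<2z_1$, that is, $a<2ay_1/(1+a^2y_1^2)$. This gives $(1-y_1)^2<(1-a^2)y_1^2\le2\gamma y_1^2$, and so
$$\frac{\gamma y_1}{1-y_1^2}>\frac{(1-y_1)^2}{2y_1}\ge\frac{(1-y_1)^2}{1+y_1^2}=1-\frac{2y_1}{1+y_1^2}.$$
Hence $k(y_1)>1>Rk(y_2)$, a contradiction. Thus $R>2$.

The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq_cs}
\frac{k(y_1)}{y_1}\ge\frac{(\sqrt2+\sqrt\gamma)^2}2,\qquad\frac{k(y_2)}{y_2}\le\frac{(\sqrt2-\sqrt\gamma)^2}2.
\end{equation}
Together with $k(y_1)\le Rk(y_2)$ and $y_2/y_1<R$, this proves the second inequality.

The second inequality gives $R>4$ if $\gamma\ge18/25$. Let $\gamma<18/25$. The function $k$ is increasing on $(0,1)$, so Lemma \ref{lem_level} yields
$$\frac{k(y_1)}{\sin\phi}\ge\frac2{2-\gamma^2}+\frac1\gamma\ge1+\frac{\gamma^2}2+\frac1\gamma\ge\frac52.$$
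It remains to show that $k(y_2)<\frac58\sin\phi$. For $\gamma\le1/2$ this follows from $k(y_2)<1/2$. Otherwise $x:=\sqrt{\gamma/2}\in[1/2,3/5]$, and so $18x^2-16x+3\le0$. Then \eqref{eq_cs} and $y_2<1/a=\sin\phi/(1-\gamma)$ give
$$\frac{k(y_2)}{\sin\phi}<\frac{(1-x)^2}{1-2x^2}\le\frac58.\qedhere$$
\end{proof}

\begin{remark}
By \eqref{eq_stat}, $\gamma\ge\sqrt{1-\kappa^2}$ at a stationary point. So the local minimum point is unique whenever $\kappa<1$ and
$$r\ge\frac{\sqrt2-(1-\kappa^2)^{1/4}}{\sqrt2+(1-\kappa^2)^{1/4}}.$$
This gives an explicit coupling range in \cite[Theorem 2.19]{K3}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_any}]
(i) By Proposition \ref{prop_unique}, every critical point of $G(\cdot,\phi)$ is a non-degenerate maximum point. So $\tau''>0$ at each stationary point of $\tau$, and there is at most one. If $\kappa<1$, there is one by Lemma \ref{lem_ray}. Beyond its critical point, $G(\cdot,\phi)$ decreases strictly to $\kappa$. So a critical value exceeds $\kappa$, and it cannot be $1$ if $\kappa\ge1$.

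(ii) Normalize $\emin=1$. Choose $a_i=a_0+i\delta$ $(i=0,\dots,2n)$ in $(2,\min\{R,3\})$, with $\delta>0$. The function
$$X(s):=\exp(-a_0s)\prod_{j=1}^{2n}\big(\exp(-\delta j)-\exp(-\delta s)\big)=\sum_{i=0}^{2n}(-1)^ic_i\exp(-a_is)$$
has $c_i>0$ and alternates in sign at $s=\frac12,\frac32,\dots,2n+\frac12$. With $q=\exp(-z)$ we have
$$P(z)-1=\frac{2q(\gamma-q)}{1-2\gamma q+q^2}.$$
Put $\beta=\frac23\log(1/\gamma)+s$ and let $\gamma\searrow0$ with $s$ fixed. For $z=\beta a_i$ we have $q/\gamma\to0$, and for $z=\beta a_i/2$ we have $q/\gamma\to\infty$. Hence
$$P(\beta a_i)-1\sim2\gamma^{1+2a_i/3}\exp(-a_is),\qquad P(\beta a_i/2)-1\sim-2\gamma^{2a_i/3}\exp(-a_is).$$
The measure
$$\nu:=\sum_{i\text{ even}}\frac{c_i}{2\gamma^{1+2a_i/3}}\,\delta_{a_i}+\sum_{i\text{ odd}}\frac{c_i}{2\gamma^{2a_i/3}}\,\delta_{a_i/2}$$
is supported in $[1,R]$ and satisfies $\int(P(\beta e)-1)d\nu\to X(s)$.

Fix a small $\gamma$, and let $\mu$ be the probability measure proportional to $e\,d\nu(e)$. Then $G(\cdot,\phi)-\kappa$ alternates in sign at $2n+1$ points. Choose $U$ so that $\kappa<1$ is close enough to $1$ for $G(\cdot,\phi)-1$ to do the same. Then $\varphi$ takes the value $\phi$ at $2n$ points, and Lemma \ref{lem_ray} (iv) applies.
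\end{proof}

The examples just constructed have $\kappa$ close to $1$. Under the condition $\eps<2\emin$ this regime causes no oscillation.

\begin{lemma}\label{lem_near}
There is an absolute constant $\kappa_0<1$ such that $Z=1$ whenever $\eps<2\emin$ and $\kappa>\kappa_0$.
\end{lemma}

\begin{proof}
Normalize $\emin=1$. If the claim fails, there is a sequence of data with $\kappa\to1$ and of points $(\beta,\phi)$ at which $G=1$, $\partial_\beta G=0$ and $\partial_\beta^2G\ge0$. Along it $\eps\to2$, and $e\to1$ in $\mu$-probability.

Note that $y(\beta)\le1$ and $y(\beta)\le y(\beta e)\le e\,y(\beta)$. By \eqref{eq_y}, $(1-\gamma)p\ge-1$ everywhere, and $(1-\gamma)p\ge(1-y^2)^2/4$ for $y\le1$. So $\int p(\beta e)d\mu=0$ forces $y(\beta)\to1$. Then $G=1$ and \eqref{eq_y} give $\sin\phi\to1$, that is, $\gamma\to0$.

Lemma \ref{lem_level} says that $\tanh(\beta/2)\ge1-\gamma$. Therefore
$$\frac{2-\gamma}\gamma\le\exp\beta\le\exp z_0\le\frac2\gamma.$$
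By \eqref{eq_stat}, $\int(1-1/e)d\mu\le1-\sin\phi\le\gamma^2$. Since $\gamma^2\beta\to0$, it follows that $s:=\beta e-z_0\to0$ in $\mu$-probability. Also $s\ge-o(1)$ and $e\le2+|s|$. We have
$$p'(z)=\frac{(\gamma\cosh z+\gamma^2-2)\sinh z}{(\cosh z-\gamma)^3},$$
and $\gamma\cosh(\beta e)=(1+o(1))\exp s$ uniformly in $e$. Hence $\gamma^{-2}e\,p'(\beta e)$ is uniformly bounded and tends to $-1$ in probability. So $\partial_\beta^2G=\frac\eps2\int e\,p'(\beta e)d\mu<0$ eventually, a contradiction.
\end{proof}

\section{Analysis in the range $|U|<2\emin/b$}\label{sec_range}

The last statement of Theorem \ref{thm_range} follows from Proposition \ref{prop_unique}. The two bounds follow from Propositions \ref{prop_lower} and \ref{prop_upper} below, together with Lemma \ref{lem_ray} (iii).

\subsection{The lower bound}

We use the following facts on Gaussian quadrature; see \cite[Chapter III]{Sz}. Let $\cL$ be a linear functional on the real polynomials of degree at most $2n-1$, with $\cL(q^2)>0$ for $q\ne0$, $\deg q<n$. Then $\cL(q)=\sum_{k=1}^n\lambda_kq(x_k)$ with uniquely determined $\lambda_k>0$ and $x_1<\dots<x_n$, which depend continuously on $\cL$. The nodes $x_1$ and $x_n$ are the extreme values of $\cL(xq^2)/\cL(q^2)$ over $\deg q<n$. For $\cL_0(q):=\frac1\pi\int_0^\pi q(\cos\theta)d\theta$ they are $\mp\cos(\pi/2n)$. Finally, if $q\ge0$ on $[-1,1]$ and $\deg q\le2n-1$, then $\max_{[-1,1]}q\le2n\cL_0(q)$, by the Fej\'er--Riesz theorem and the Cauchy--Schwarz inequality.

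\begin{proposition}\label{prop_lower}
If $\eps<2\emin$, then $M(U)\ge N(r)-1$.
\end{proposition}

\begin{proof}
We may assume $n:=N(r)-1\ge1$. Normalize $\emin=\tan\frac\pi{4(n+1)}$. Then $\emax\ge1/\emin$ and $\eps\le\frac5{3(n+1)}$. Fix distinct $\om_1,\dots,\om_{2n}$ close to $1$. By Lemma \ref{lem_ray} (iv) it suffices to find $\nu=\sum_{k=1}^nw_k\delta_{e_k}$ with $w_k\ge0$, $|\nu|\ge3/4$ and $e_k\in[\emin,1/\emin]$ such that
\begin{equation}\label{eq_goal}
H_\nu(\om_i,\eps/|\nu|)=1\qquad(i=1,\dots,2n).
\end{equation}
Here $\phi:=\eps/|\nu|<\pi/2$. We have $H_\nu(\cdot,\phi)=f_\nu+f_{\nu'}$ with $\nu':=\sum_{j\ne0}\theta_j^2\sum_kw_k\delta_{|\theta_j|e_k}$. By \eqref{eq_theta},
$$2n|\nu'|\le\frac{n\eps^2}{4|\nu|}\le\frac{25}{27}\cdot\frac n{(n+1)^2}<\min\Big\{\frac14,\frac1{n+1}\Big\}.$$

Put
$$x(e):=\frac{1-e^2}{1+e^2},\qquad\varrho(e):=\frac{(1+e^2)^{2n-1}}{\prod_i(\om_i^2+e^2)}.$$
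The functions $(\om_i^2+e^2)^{-1}$ span the space of all $\varrho(e)q(x(e))$ with $\deg q\le2n-1$. Also $\frac2\pi\int_0^\infty\om_i(\om_i^2+e^2)^{-1}de=1$. So \eqref{eq_goal} is equivalent to
$$\sum_kw_k\varrho(e_k)q(x(e_k))=\cL_\nu(q):=\int_0^\infty q(x(e))\varrho(e)\Big(\frac2\pi de-d\nu'(e)\Big)$$
for all these $q$.

As $\om_i\to1$, $(1+e^2)\varrho(e)\to1$ uniformly, and $x$ maps the measure $\frac2\pi\frac{de}{1+e^2}$ to the one defining $\cL_0$. Thus, if the $\om_i$ are close enough to $1$, there are $\lambda_\pm>0$ independent of $\nu$ such that
$$\lambda_-\cL_0(q)\le\cL_\nu(q)\le\lambda_+\cL_0(q),\quad\varrho\le\lambda_+,\quad\frac{\lambda_-}{\lambda_+}\ge\max\Big\{\frac34,\frac n{n+1}\Big\}$$
for all $q\ge0$ on $[-1,1]$ with $\deg q\le2n-1$. Apply this to $q^2$ and $(1\pm x)q^2$ with $\deg q<n$. We find that the nodes of $\cL_\nu$ satisfy
$$1-|x_k|\ge\frac n{n+1}\Big(1-\cos\frac\pi{2n}\Big)\ge1-\cos\frac\pi{2(n+1)},$$
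where we used that $(1-\cos\theta)/\theta$ increases on $(0,\pi/2]$. Hence $x_k=x(\tilde e_k)$ with $\tilde e_k\in[\emin,1/\emin]$.

Let $\tilde w_k:=\lambda_k/\varrho(\tilde e_k)$. Then $3/4\le\sum_k\tilde w_k\le K$, where $K:=\lambda_+/\min_{[\emin,1/\emin]}\varrho$. So $(w_k,e_k)\mapsto(\tilde w_k,\tilde e_k)$ is a continuous self-map of the compact convex set given by $w_k\ge0$, $3/4\le\sum w_k\le K$ and $e_k\in[\emin,1/\emin]$. Brouwer's theorem provides a fixed point, which solves \eqref{eq_goal}.
\end{proof}

\subsection{The upper bound}

If $\Psi'$ has many zeros, then $\Psi$ is very close to $\eps f_\mu$ on a large complex disc. We show that the proof of Proposition \ref{prop_limit} tolerates the remaining error.

\begin{proposition}\label{prop_upper}
There is an absolute constant $C$ such that $Z\le2N(r)+C$ whenever $\eps<2\emin$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_near} we may assume $\kappa\le\kappa_0$. Normalize $\emin=1$ and $\emax=R$. Below $c$ and $C$ denote positive absolute constants, which may change from line to line. Zeros are counted with multiplicity. The real zeros of $\Psi'$ lie in $[c,R]$.

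\emph{Step 1. A local bound on the number of zeros.} Let $\Psi'(\om_0)=0$ and $\phi_0:=\Psi(\om_0)$. On the bidisc $|\om/\om_0-1|<1/10$, $|\phi/\phi_0-1|<1/10$, the function $G(\phi/\om,\phi)$ is holomorphic and bounded by $C$. Indeed, with $\beta=\phi/\om$, the numbers $\beta^2e^2$ and $(\phi+2\pi j)^2$ have arguments of modulus less than $1/2$ there. So each term of the series from \eqref{eq_P} is bounded by $C$ times its value at the center.

By Lemma \ref{lem_ray} (i), Cauchy's estimates and Rouch\'e's theorem, there is an absolute $\delta\in(0,1/80)$ such that $\Psi$ extends holomorphically to $D_1:=\{|\om/\om_0-1|<8\delta\}$, with $|\Psi/\phi_0-1|\le1/20$. Let $m_0$ be the number of real zeros of $\Psi'$ in $D_0:=\{|\om/\om_0-1|\le\delta\}$. We use two elementary facts.
\begin{enumerate}[(a)]
\item If $u$ is holomorphic on $D_1$, $|u|\le1$, $u(\om_0)=0$, and $u'$ has at least $m_0-1$ zeros in $D_0$, then $|u|\le C(2/3)^{m_0}$ on $D_0$.
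\item If $B$ is holomorphic on $\HH$, $|B|<1$, and $|B|\le C(2/3)^{m_0}$ on $D_0$, then
$$-\log|B(\om)|\ge c(m_0-C)\frac{\om_0\Re\om}{\om_0^2+|\om|^2}\qquad(\om\in\HH).$$
\end{enumerate}
For (a), divide $u'$ by the corresponding linear factors and apply the maximum principle on $|\om/\om_0-1|\le4\delta$. For (b), compare $-\log|B|$ on $\HH\setminus D_0$ with the Green function $\log|\frac{\om+\om_0}{\om-\om_0}|$, which is at least the fraction displayed.

Put $G_0(\om):=\eps H_\mu(\om,\phi_0)/\phi_0$. This is $f_\nu$ for a positive measure $\nu$ on $(0,R]$, so it maps $\HH$ into $\HH$. Fact (a) for $u=\Psi/\phi_0-1$ shows that $|G_0-1|\le C(2/3)^{m_0}$ on $D_0$. So (b) applies to $B_0:=(1-G_0)/(1+G_0)$.

We have $G_0(2R)\le\frac45G_0(R)$, so $|B_0|\ge c$ at $R$ or at $2R$. Next, either $G_0(1)\ge2$, or $G_0(\om)\le4\om+\kappa_0$ for all $\om>0$, by Lemma \ref{lem_ray} (ii) and $f_\mu(\om)\le2\om f_\mu(1)$. So $|B_0|\ge c$ at some point of $[c,1]$. Now (b) gives
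$$m_0\le C\min\{\om_0,R/\om_0\}.$$
The zeros in any interval $[x,2x]$ are covered by at most $C$ discs of the form $D_0$. Summing over dyadic intervals, we obtain for $x\ge1$
\begin{equation}\label{eq_count}
\#\{\text{zeros of }\Psi'\text{ in }(0,x]\cup[R/x,\infty)\}\le Cx.
\end{equation}

In particular $Z\le C\sqrt R$, so we may assume that $R$ is large. Since $N(r)>\frac\pi4\sqrt R-1$, we may also assume $Z\ge\sqrt R$. By \eqref{eq_count} we can then fix $\om_0$ with $c\sqrt R\le\om_0\le C\sqrt R$ and $m_0\ge c\sqrt R$. The conclusion of (b) becomes
\begin{equation}\label{eq_decay}
-\log|B(\om)|\ge c\Lambda(\om),\qquad\Lambda(\om):=\frac{R\Re\om}{R+|\om|^2}.
\end{equation}

\emph{Step 2. Extension of $\Psi$ to a large disc.} Let $\Omega_L:=\{\Lambda>L\}$. For $R>4L^2$ this is a disc with real diameter $(a_L,R/a_L)$, where $L\le a_L\le2L$. It is invariant under $\om\mapsto R/\om$. In the hyperbolic metric $\rho_0$, the distance from $\om$ to $\sqrt R$ is $\cosh^{-1}(\sqrt R/2\Lambda(\om))$. So the circles $\partial\Omega_L$ and $\partial\Omega_{2L}$ are at hyperbolic distance at least $\log2$.

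By \eqref{eq_decay} for $B_0$, we have $|G_0-1|\le1/10$ on $\Omega_L$ for all $L$ above an absolute constant. In particular $G_0(\om)\ge9/10$ at some real $\om\ge cR$. Since $G_0(\om)\le C/(\phi_0\om)$ for $\om>0$, we get $\phi_0\le C/R$. Fix an absolute constant $L\ge1$ which is large enough for the bound on $G_0$ and satisfies $L\ge2\phi_0R$.

Put $h:=\eps f_\mu/\phi_0$. Estimate \eqref{eq_H1} holds for $\om\in\Omega_L$ and $|\phi|\le2\phi_0$. Hence $|h-1|\le1/5$ on $\Omega_L$. By Rouch\'e's theorem the equation $\phi=\eps H_\mu(\om,\phi)$ has a unique solution with $|\phi|<2\phi_0$. It is holomorphic in $\om\in\Omega_L$ and equals $\Psi$ for real $\om$. So $\psi:=\Psi/\phi_0$ extends to $\Omega_L$, and
\begin{equation}\label{eq_close}
|\psi-h|\le C/R,\qquad|\psi-1|\le1/4\qquad\text{on }\Omega_L.
\end{equation}

Let $\om_1,\dots,\om_{2n-1}$ be the real zeros of $\Psi'$ in $\Omega_{8L}$, one of them being omitted if their number is even. By \eqref{eq_count}, $Z\le2n+C$. It remains to prove $n\le N(r)+1$. Let $F$, $\xi_k$ and $\Pi$ be given by Lemmas \ref{lem_charges} and \ref{lem_metric}.

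\emph{Step 3. A lower bound on $\rho_F$.} We claim that
\begin{equation}\label{eq_budget}
\sum_j\Big(\frac1{\om_j}+\frac{\om_j}R\Big)\le C.
\end{equation}
Consider the functions $f_\nu$ with $\nu$ supported in $[1,\infty)$ and $|f_\nu(5L)-1|\le1/5$. They form a normal family on $\C\setminus\{iy\mid y\in\R,\ |y|\ge1\}$. Their limits vanish at $0$ but not at $5L$, and so are not constant. Hence $|h'|\ge c$ at some $\om\in[5L,6L]$. By \eqref{eq_close} and Cauchy's estimate, $|\psi'(\om)|\ge c$ as well, while $|\psi'|\le C$ on $\Omega_{2L}$.

The map $\zeta(\om)=(\om-a_{2L})/(R/a_{2L}-\om)$ sends $\Omega_{2L}$ onto $\HH$. At the chosen point we have $L/\om_j\le2\zeta(\om)/\zeta(\om_j)$ and $\zeta(\om)<\zeta(\om_j)$. Dividing $\psi'$ by the Blaschke factors of its zeros $\om_j$, we obtain
$$c\le|\psi'(\om)|\le C\prod_j\frac{\zeta(\om_j)-\zeta(\om)}{\zeta(\om_j)+\zeta(\om)}\le C\exp\Big(-L\sum_j\frac1{\om_j}\Big).$$
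This bounds $\sum1/\om_j$. The function $h(R/\om)$ is again $f_\nu$ for some $\nu$ on $[1,R]$. So the same argument for $\psi(R/\om)$ bounds $\sum\om_j/R$, and \eqref{eq_budget} follows.

On the annulus $A:=\overline{\Omega_{2L}}\setminus\Omega_{4L}$ each factor of $\Pi$ has modulus at least $c$, and
$$1-\Big|\frac{\om-\om_j}{\om+\om_j}\Big|^2\le\frac{4\om_j\Re\om}{|\om|^2+\om_j^2}\le4\Lambda(\om)\Big(\frac1{\om_j}+\frac{\om_j}R\Big).$$
Thus $|\Pi|\ge c$ on $A$, and Lemma \ref{lem_metric} gives $\rho_F\ge c\rho_0$ on $A$.

\emph{Step 4. An approximate form of Nehari's inequality.} Define
$$w:=\log\frac{\rho_h}{\rho_F}\ \text{ on }\HH\setminus\overline{\Omega_{8L}},\qquad\tilde w:=\log\frac{\rho_\psi}{\rho_F}\ \text{ on }\Omega_L.$$
By Lemma \ref{lem_metric}, $w_+$ and $\tilde w_+$ are subharmonic, and $w_+\to0$ at the boundary of $\HH$. By \eqref{eq_close} and Cauchy's estimate, $|\rho_h-\rho_\psi|\le C\rho_0/R$ on $A$. So Step 3 gives $|w_+-\tilde w_+|\le C/R$ on $A$.

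We now use the maximum principle alternately in the two domains, as in Schwarz's alternating method. Let $K$ be the maximum of $w_+$ on $\partial\Omega_{4L}$. The Green function of $\HH$ with pole $\sqrt R$ is $\artanh(2\Lambda/\sqrt R)$. Its value on $\partial\Omega_{2L}$ is at most half of its value on $\partial\Omega_{4L}$. So $w_+\le K/2$ on $\partial\Omega_{2L}$. Then $\tilde w_+\le K/2+C/R$ on $\partial\Omega_{2L}$, and hence in $\Omega_{2L}$. It follows that $K\le K/2+C/R$, that is, $K\le C/R$.

Put
$$B:=\frac{F(\om_0)-F}{F(\om_0)+F},\qquad v:=(1-|B|^2)^2.$$
Since $D_0\subset\Omega_{8L}$, the derivative $B'$ has at least $m_0-1$ zeros in $D_0$. By (a) and (b), $B$ satisfies \eqref{eq_decay}. Hence $v\ge c$ on $\partial\Omega_{4L}$. Moreover $\rho_F=2|B'|/(1-|B|^2)$, so
$$\nabla^2v=(16|B|^2-8)|B'|^2\le2\rho_F^2v,\qquad\nabla^2w\ge2\rho_F^2w.$$
Choose $\eta\le C/R$ such that $w\le\eta v$ on $\partial\Omega_{4L}$. The function $w-\eta v$ cannot have a positive maximum in $\HH\setminus\overline{\Omega_{4L}}$. Therefore
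\begin{equation}\label{eq_barrier}
w\le\eta v\qquad\text{on }\HH\setminus\Omega_{4L}.
\end{equation}

\emph{Step 5. The poles of $F$.} Write $B(iy)=\exp(-i\vartheta(y))$ with $\vartheta$ real analytic and odd. Then
$$\Phi_{\nu_F}=F(\om_0)\tan(\vartheta/2),\qquad\vartheta(\xi_1)=\pi,\qquad-\log|B(x+iy)|=x\vartheta'(y)+o(x).$$
By \eqref{eq_decay}, $\vartheta'\ge c$ on $[-1,1]$. Let $\Phi(y):=-ih(iy)$, which is analytic on $(-1,1)$. Letting $x\searrow0$ in \eqref{eq_barrier} and using \eqref{eq_schw}, we obtain on $(-1,1)$
$$\sS\Phi\ge\sS\big(\tan(\vartheta/2)\big)-12\eta\,\vartheta'^2=\sS\vartheta+\frac{\lambda^2}2\vartheta'^2,\qquad\lambda:=\sqrt{1-24\eta}.$$
At the poles of $\Phi_{\nu_F}$ this holds by continuity. The right-hand side is the Schwarzian derivative of $X=\tan(\lambda\vartheta/2)$. By Lemma \ref{lem_sturm}, $X$ has no pole in $(0,1)$, so $\lambda\vartheta(1)\le\pi$. If $\xi_1<1$, it follows that
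$$c(1-\xi_1)\le\vartheta(1)-\pi\le C/R.$$
Thus $\xi_1\ge1-C/R$. Both $\Lambda$ and the form of $h$ and $F$ are preserved by $\om\mapsto R/\om$. So \eqref{eq_decay} and \eqref{eq_barrier} give in the same way $R/\xi_n\ge1-C/R$. By Lemma \ref{lem_charges}, $r_n\ge\xi_1/\xi_n\ge r(1-Cr)^2$. Hence
$$n\le\frac\pi{4\arctan\sqrt r}+C\sqrt r<N(r)+2$$
for large $R$, and the proof is complete.
\end{proof}

\appendix
\section{Dispersion relations with flat pieces}\label{app}

The following construction is a variant of \cite[Lemma A.1]{K3}. Fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $\mathbf e=(e_1,\dots,e_n)\in(0,\infty)^n$ put $e_0:=\emin$ and $e_{n+1}:=\emax$. Define a probability measure $\sigma_{\mathbf e}$ by
$$\int f\,d\sigma_{\mathbf e}:=\frac1{n+1}\sum_{k=0}^n\int_0^1f\big(e_k+(e_{k+1}-e_k)\chi(s)\big)\,ds.$$
If $f$ is real analytic, this integral is real analytic in $\mathbf e$.

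\begin{lemma}\label{lem_app}
Let $e_k\in[\emin,\emax]$, $w_k\ge0$, $\eta>0$ and $\nu=\sum_{k=1}^nw_k\delta_{e_k}+\eta\sigma_{\mathbf e}$. Then $\nu/|\nu|=\mu_E$ for some $E\in\cE$. In particular, every finitely supported probability measure on $[\emin,\emax]$ is a weak limit of measures $\mu_E$.
\end{lemma}

\begin{proof}
We may assume $|\nu|=1$. Let $u:[0,\pi]\to[\emin,\emax]$ pass through the values $e_0,\dots,e_{n+1}$ in this order. It stays at $e_k$ on an interval of length $\pi w_k$, for $1\le k\le n$. It moves from $e_k$ to $e_{k+1}$ with the profile $\chi$ on an interval of length $\pi\eta/(n+1)$, for $0\le k\le n$. All derivatives of $u$ vanish at the end points of these intervals. So the even $2\pi$-periodic extension of $u$ is smooth. The map $E(\sum_j\hat k_j\hbv_j):=u(\hat k_1)I_b$ belongs to $\cE$ and satisfies $\mu_E=\nu$.
\end{proof}

\end{document}
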